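\documentclass[twocolumn,prl,aps]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Single-top-squark production in interference with QCD:\\
bounds on $R$-parity-violating couplings at any dijet branching fraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Single-top-squark production interferes with gluon exchange and leaves a
peak-dip line in the dijet mass spectrum. The strength of this line is
fixed by the inclusive production cross section, whatever the branching
fractions. At leading order, for any mass response and any
translation-invariant background subtraction, we show that the dijet
branching fraction $B$ in limits on $\lambda''_{3ij}$ is replaced by
$\sqrt{B^2+\kappa^2}$, with $\kappa\ge4\alpha_s/3$. One-loop soft
logarithms cancel in $\kappa$. At small $B$ the reach improves as the
fourth root of the luminosity instead of the eighth, and most of the gain
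can be read from published limits at a slightly lower mass. For a 750~GeV
squark with a width of 3--10\% of its mass, we estimate a reach of
0.18--0.26 in $|\lambda''_{312}\sin\theta_{\tilde t}|$ with LHC run~2 data.
The resonance peak alone would require 10--26 times as much data.
\end{abstract}
\maketitle

Supersymmetry allows baryon-number-violating interactions unless
$R$-parity ($R_p$) is imposed. If they are present, two quarks can fuse
into one squark~\cite{dimo}. Berger, Harris, and Sullivan~\cite{bhs} showed
that this process can probe the top-squark couplings $\lambda''_{3ij}$ at
the level of a few times $10^{-2}$. Their analysis applies to masses of
180--325~GeV and to a supergravity spectrum in which
$\tilde t_1\to b\tilde\chi_1^+$ yields a lepton and an escaping
neutralino. The production rate has since been computed at next-to-leading
order~\cite{nlo}, and LHC limits exist for same-sign top
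quarks~\cite{monteux} and for a top quark with missing
momentum~\cite{monotop,yang}. Each of these results depends on a particular
decay chain. The one decay guaranteed by the production mechanism is the
decay back to two quarks, and dijet searches therefore supply the most
general direct limits~\cite{monteux,bordone}. Those limits constrain the
cross section times the dijet branching fraction $B$. When $R_p$-conserving
decays dominate, the product falls as $|\lambda''|^4$, and halving the
bound takes 256 times more data.

In this Letter we show that the dijet spectrum also constrains the
production cross section itself, with no factor of $B$. The reason is
interference with gluon exchange. Interference has been studied for
spin-one~\cite{choudhury} and digluon~\cite{martin,bm} dijet resonances,
and Ref.~\cite{bm} stresses its importance when $B<1$. Its different
dependence on the total width underlies the Higgs interferometry of
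Ref.~\cite{dixon}, and searches for dips are discussed in
Ref.~\cite{dips}. We borrow these ideas. To our knowledge the effect has
not been included in any bound on $\lambda''_{3ij}$. The cancellation of
soft logarithms and the closed-form bounds obtained below also appear to
be new.

We first derive the line shape and examine its stability under gluon
radiation. We then compute its significance in a dedicated fit and in a
conventional resonance search. Finally we estimate the reach at the LHC.
All results are analytic, and the numerical example uses published inputs
and stated assumptions in place of a simulation.

We normalize the superpotential as
${\cal W}=\frac12\lambda''_{lij}U^c_lD^c_iD^c_j$, so that our couplings are
twice those of Ref.~\cite{bhs}. The interaction of interest is
\begin{equation}
{\cal L}=-\sum_{i<j}\lambda''_{3ij}\,\epsilon^{abc}\,
\tilde t_{Ra}\,\overline{d^c_{ib}}P_Rd_{jc}+{\rm h.c.}
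\end{equation}
Let $\tilde t_1$ have mass $m$, total width $\Gamma=\gamma m$, and
right-handed component $\sin\theta_{\tilde t}$. Define
$\lambda_{ij}=|\lambda''_{3ij}\sin\theta_{\tilde t}|$. In $pp$ collisions
at energy $\sqrt S$, the inclusive cross section for squarks plus
antisquarks and the dijet branching fraction are~\cite{bhs,monteux}
\begin{equation}
\sigma=\frac{\pi}{6S}\sum_{i<j}\lambda_{ij}^2\Phi_{ij}(m^2/S),\qquad
B=\frac{\sum_{i<j}\lambda_{ij}^2}{8\pi\gamma}.
\label{sig}
\end{equation}
Here $\Phi_{ij}=2(d_i\otimes d_j+\bar d_i\otimes\bar d_j)$ is the parton
luminosity.

We leave $\gamma$ free. For orientation, a right-handed top squark receives
at most $y_t^2/8\pi\simeq0.03$ in $\gamma$ from decays to higgsinos (for
$y_t=0.87$), $2\alpha_s/3\simeq0.06$ from decay to a gluino, and
$g'^2/18\pi\simeq0.002$ from decay to a bino. With light higgsinos and one
coupling $\lambda_{ij}=0.2$, $B$ is only 0.05.

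The squark contributes to $d_id_j\to d_id_j$ only when both quarks are
right-handed. Let $\Pi$ and $\Pi_6$ project the pair onto the color
antitriplet and sextet, where $T_1\cdot T_2=-2/3$ and $1/3$. The amplitude
for this helicity is
\begin{align}
{\cal M}&=2\lambda_{ij}^2R\,\Pi+H,\qquad
R=\frac{\hat s}{m^2-\hat s-i\gamma\hat s},\nonumber\\
H&=\frac{2g_s^2\hat s}{-\hat t}
\left(\frac23\Pi-\frac13\Pi_6\right).
\label{amp}
\end{align}
There is no $u$-channel gluon because $i\ne j$. The resonance must have a
positive imaginary part and the attractive gluon exchange a positive real
part, which fixes the relative sign. As a check, the resonant partial wave
at $\hat s=m^2$ is $2\lambda_{ij}^2R/16\pi=i\Gamma_{ij}/\Gamma$, as
unitarity requires. We have used a running width. A fixed width would alter
the residue at relative order $\gamma$.

Let $z$ be the cosine of the scattering angle, so that
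$-\hat t=\hat s(1-z)/2$. The spin and color average is $1/36$,
${\rm Tr}\,\Pi=3$, and $|R|^2={\rm Im}\,R/\gamma$. We add the inelastic
channels $d_id_j\to d_{i'}d_{j'}$, which have no QCD amplitude, and
subtract pure QCD. The result is
\begin{equation}
\frac{d\Delta\hat\sigma_{ij}}{dz}=\frac{\lambda_{ij}^2}{12\hat s}
\left[B\,{\rm Im}\,R+\frac{4\alpha_s}{3(1-z)}\,{\rm Re}\,R\right].
\end{equation}
Dijet searches impose $|y^*|<Y$ on half the rapidity difference of the
jets. This cut is $|z|<A\equiv\tanh Y$, and integration gives
\begin{align}
\Delta\hat\sigma_{ij}&=\frac{\lambda_{ij}^2A}{6\hat s}\,
{\rm Im}\left[(B+i\kappa)R\right],\label{part}\\
\kappa&=\frac{4\alpha_s}{3}\,\frac{Y}{\tanh Y}.
\label{kappa}
\end{align}
Any flavor-blind selection is even in $z$ and replaces $Y/\tanh Y$ by an
average of $1/(1-z^2)$. Hence $\kappa\ge4\alpha_s/3$ for every such
selection. All three couplings enter with the same sign, regardless of
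their phases. Electroweak exchange, which we omit, lowers $\kappa$ by about
2\%.

In the variable $x=\ln(\sqrt{\hat s}/m)$, the hadronic spectrum is
$\sum2(\hat s/S)\Phi_{ij}\Delta\hat\sigma_{ij}$. The function $R$ has a
pole at $x_p=-\frac12\ln(1+i\gamma)$ with residue $-1/[2(1+i\gamma)]$. For
a smooth weight $f$, such as the luminosity, $f(x)/(x-x_p)$ differs from
$f(x_p)/(x-x_p)$ by a smooth function. The weight therefore multiplies
$B+i\kappa$ as a whole. Crossed-channel squark exchange has no pole and is
also smooth. To leading order in $\gamma$, the pole term is
\begin{equation}
\frac{d\Delta\sigma}{dx}=\frac{\sigma A}{\pi}\,
\frac{B\gamma/2-\kappa x}{x^2+\gamma^2/4}.
\label{shape}
\end{equation}
We call the term proportional to $B$ the peak and the other term the line.
The line is an excess below $m$ followed by a deficit above it. Its
coefficient is $\kappa$ times the accepted {\it inclusive} rate $\sigma A$.
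The Fourier transform $\int dx\,e^{-ikx}$ of Eq.~(\ref{shape}) is
\begin{equation}
\sigma A\,(B+i\kappa\,{\rm sgn}\,k)\,e^{-\gamma|k|/2}.
\label{four}
\end{equation}

A resonance search probes $|k|\gg1$, where soft gluons generate corrections
of order $\alpha_s\ln|k|$. The resonant and continuum amplitudes radiate
differently, so these terms could suppress the line relative to the peak.
We now show that they do not at one loop. We use the eikonal approximation,
with the standard separation of radiation into production and decay
stages~\cite{fkm}.

Consider a gluon of momentum $q$ and energy $\omega$, with
$m/|k|\ll\omega\ll m$ and $\gamma|k|\lesssim1$. Label the incoming quarks
1,\,2, the outgoing quarks 3,\,4, and the squark 0. For a real polarization
vector $\varepsilon$, set $j_n=p_n\cdot\varepsilon/p_n\cdot q$ and define
the Hermitian color matrices
\begin{align}
I&=T_1(j_0-j_1)+T_2(j_0-j_2),\nonumber\\
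F&=T_1(j_3-j_0)+T_2(j_4-j_0),
\end{align}
where $T_{1,2}$ act on the two quark lines. Emission from the resonant
amplitude gives $\Pi I$ at the production stage and $F\Pi$ at the decay
stage. Emission from the continuum gives $FH+HI$, in which $j_0$ cancels
because $T_1+T_2$ commutes with $H$. Write $H\Pi=H_3\Pi$ and, with gluon
colors and polarizations summed,
\begin{gather}
N_I=\tfrac13{\rm Tr}(\Pi II),\qquad N_F=\tfrac13{\rm Tr}(\Pi FF),
\nonumber\\
X={\rm Tr}(HF\Pi I)/3H_3 .
\end{gather}

The pole in the measured dijet mass stays at $m$ in two cases: a
production-stage gluon falls outside the jets, or a decay-stage gluon falls
inside them. Otherwise the pole moves by an amount of order $\omega$. Its
Fourier transform then oscillates with $\omega$ and yields no logarithm.
Relative to their Born values, the real corrections to the peak are thus
$N_I$ outside and $N_F$ inside. Those to the line are
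\begin{align}
\frac{{\rm Tr}[(FH+HI)^\dagger\Pi I]}{3H_3}&=N_I+X
\quad\text{(outside)},\nonumber\\
\frac{{\rm Tr}[(FH+HI)^\dagger F\Pi]}{3H_3}&=N_F+X
\quad\text{(inside)}.
\end{align}

A virtual gluon in this energy range that joins production to decay takes
the squark off resonance. The real parts of the remaining virtual
corrections are
\begin{align}
\delta\Pi&=-\tfrac12(\Pi II+FF\Pi),\nonumber\\
\delta H&=-\tfrac12(HII+FFH)-FHI.
\end{align}
They contribute $-N_I-N_F$ to the peak and $-N_I-N_F-X$ to the line, at all
angles. The term $X$, which contains all triplet-sextet mixing, cancels.
The logarithmic phases from exchange within the incoming pair and within
the outgoing pair are equal in the two antitriplet amplitudes, so they
cancel as well. Peak and line are therefore multiplied by the same factor,
\begin{equation}
1-g_s^2\int_{m/|k|<\omega<m}\frac{d^3q}{(2\pi)^32\omega}
\left(N_F\theta_{\rm out}+N_I\theta_{\rm in}\right),
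\end{equation}
where $\theta_{\rm in}$ and $\theta_{\rm out}$ select directions inside and
outside the jets. This factor belongs to the radiative tail and can be
included in a common mass response. Collinear logarithms are universal and
are also common to both terms. What remains is a replacement
$\kappa\to\kappa(1+\delta)$ for $k>0$, where $\delta$ is complex, of order
$\alpha_s$, and free of $\ln k$. We have not computed $\delta$. Its
imaginary part cannot remove the signal, since
$|B+i\kappa(1+\delta)|\ge\kappa(1+{\rm Re}\,\delta)$ for every $B$.

To discuss observability we make three assumptions. (i)~The measured signal
is Eq.~(\ref{shape}) convolved with a response $r(x)$, which may have any
shape. (ii)~Near the resonance, and after division by the square root of
the background, the fluctuations are Gaussian. The background fit absorbs
smooth terms and acts in a way that is invariant under translations of $x$.
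(iii)~The other squark decays add no narrow structure to the dijet spectrum
within the fit window. The last assumption is also made whenever a dijet
limit is rescaled by $B$. Under (ii), the $\chi^2$ is built from an inner
product
\begin{equation}
(f,g)=\int\frac{dk}{2\pi}\,h(k)\,\hat f^*(k)\hat g(k),
\end{equation}
with $h$ even and nonnegative. Modes absorbed by the fit have $h=0$. We
write $\langle\cdots\rangle$ for the average over $k>0$ with weight
$h|\hat r|^2$.

The expected significance $Z$ of a signal fitted with its own shape is its
norm. Since $|B\pm i\kappa|^2=B^2+\kappa^2$, Eq.~(\ref{four}) gives
\begin{equation}
Z=\sigma A\sqrt{B^2+\kappa^2}\;E\,\|r\|,\qquad
E=\langle e^{-\gamma k}\rangle^{1/2}.
\end{equation}
The peak and the line are orthogonal and, at equal strength, equally
visible. If $U$ is the expected limit on the accepted cross section of a
narrow peak, the expected limit on squark production is
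\begin{equation}
\sigma A\le\frac{U}{E\sqrt{B^2+\kappa^2}}\le\frac{U}{E\kappa}.
\label{main}
\end{equation}
The conventional limit is the first inequality with $\kappa=0$. It is
weaker at every parameter point and disappears as $B\to0$. In the last
expression, the decays enter only through the broadening factor $E$, which
tends to 1 for a width well below the resolution.

Translation invariance is an idealization, and a solvable example indicates
its accuracy. Take a window $|x|<W$ with Chebyshev weight, remove all
polynomials of degree below $n\ge1$, and let the response be Lorentzian.
With $u=x/W$, the peak and line are the imaginary and real parts of
$-1/(u+i\epsilon)$, where $\epsilon W$ is the combined half-width. The
coefficient of the Chebyshev polynomial of degree $l\ge1$ has modulus
$2\zeta^l/\sqrt{1+\epsilon^2}$, with $\zeta=\sqrt{1+\epsilon^2}-\epsilon$.
Even $l$ carry the peak and odd $l$ carry the line. The two remain
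orthogonal, and their squared norms are geometric series that differ by one
factor of $\zeta^2$. Thus $\kappa$ becomes $\kappa/\zeta$ for odd $n$ and
$\kappa\zeta$ for even $n$. For $\epsilon=0.2$, the bound on the coupling
shifts by at most about 10\%.

Equation~(\ref{main}) calls for a new fit, but a conventional search
already contains most of the information. Such a search fits the template
$r_a(x)=r(x+a)$, centered at the mass $me^{-a}$, and reports the strength
$\hat\mu=(r_a,{\rm data})/(r,r)$. By Eq.~(\ref{four}), its mean is
\begin{equation}
\mu(a)=\sigma A\sqrt{B^2+\kappa^2}\,
\big\langle e^{-\gamma k/2}\cos(ka-\phi)\big\rangle ,
\end{equation}
where $\phi=\arctan(\kappa/B)\le\pi/2$. At $a=0$ the fit is blind to the
line. Define $D_n=\langle k^ne^{-\gamma k/2}\rangle$ and choose instead
$a=\phi D_1/D_2$. The inequality $\cos y\ge1-y^2/2$ bounds the average from
below by
\begin{equation*}
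D_0-\tfrac12\left(a^2D_2-2a\phi D_1+\phi^2D_0\right)
=D_0-\frac{\phi^2}{2}\Big(D_0-\frac{D_1^2}{D_2}\Big).
\end{equation*}
The last bracket is nonnegative by the Cauchy--Schwarz inequality, so the
average is at least
\begin{equation}
E'=D_0-\frac{\pi^2}{8}\Big(D_0-\frac{D_1^2}{D_2}\Big).
\end{equation}

The estimator $\hat\mu$ is Gaussian, and its variance does not depend on
the signal shape. A 95\% confidence-level limit constructed from it
therefore covers $\mu(a)$. The displacement $a$ is fixed by the hypothesis
under test and not by the data, so no trials factor arises. Let
$U_{\rm obs}$ be the largest published narrow-resonance limit between the
masses $m\exp(-\pi D_1/2D_2)$ and $m$. Whenever $E'>0$, we obtain the
observed bound
\begin{equation}
\sigma A\le\frac{U_{\rm obs}}{E'\sqrt{B^2+\kappa^2}}.
\label{obs}
\end{equation}

Suppose now that one coupling $\lambda_{ij}=\lambda$ is nonzero. Let
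$\lambda_0$ be the value at which $\sigma A$ equals $U$ or $U_{\rm obs}$,
and let $\eta$ denote $E$ or $E'$ accordingly. With
$B=\lambda^2/8\pi\gamma$, both bounds take the form
$\lambda^4(B^2+\kappa^2)\le\lambda_0^4/\eta^2$. This is quadratic in
$\lambda^4$, with the solution
\begin{equation}
\lambda^4\le\frac{8\pi\gamma\lambda_0^2}{\eta}
\left(\sqrt{1+\xi^2}-\xi\right),\quad
\xi=\frac{4\pi\gamma\kappa^2\eta}{\lambda_0^2}.
\label{sol}
\end{equation}
The peak-only limit corresponds to $\xi=0$. In a statistically limited
search with integrated luminosity $L$, $\lambda_0^2\propto L^{-1/2}$, and
the peak-only reach scales as $L^{-1/8}$. In contrast, Eq.~(\ref{sol})
always implies $\lambda\le\lambda_0/\sqrt{\eta\kappa}$, which scales as
$L^{-1/4}$. To match the full fit, a peak-only analysis needs more
luminosity by the factor
\begin{equation}
{\cal G}=\left(\sqrt{1+\xi^2}+\xi\right)^2 .
\label{gain}
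\end{equation}
Further nonzero couplings increase both $\sigma$ and $B$ at fixed $\gamma$,
so Eq.~(\ref{sol}) remains valid for each coupling separately.

As an example we take $m=750$~GeV and $\sqrt S=13$~TeV.
Reference~\cite{frances} tabulates $C_{q\bar q}=(8\pi^2/9)\,q\otimes\bar q$
at this point: $C_{d\bar d}=627$ and $C_{s\bar s}=83$. If we approximate
$s=\bar s=\rho\,\bar d$ with constant $\rho$, then
\begin{equation*}
\frac{4\pi^2}{9}\Phi_{12}=\rho\,C_{d\bar d}+\frac{C_{s\bar s}}{\rho}
\ge2\sqrt{C_{d\bar d}C_{s\bar s}}=456 .
\end{equation*}
We adopt this lowest value, for which Eq.~(\ref{sig}) gives
$\sigma=125\,\lambda_{12}^2$~pb.

The ATLAS trigger-level search with 29.3~fb$^{-1}$~\cite{tla} uses $Y=0.6$
from 700~GeV upward. Then $A=0.537$, and $\kappa=0.136$ for
$\alpha_s(m)=0.091$. ATLAS quotes a limit of about 0.4~pb on a narrow
Gaussian signal at 700~GeV. We take this value to represent both $U$ and
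$U_{\rm obs}$. We multiply $\sigma A$ by 0.8 to account for a $K$ factor
near 1.25~\cite{nlo,monteux} and an assumed efficiency of 65\% for events
to lie in the Gaussian core. These inputs give
$\lambda_0^2=7.4\times10^{-3}$.

The mass resolution in Ref.~\cite{tla} is 4--6\%, and we use a Gaussian
response of width $w=0.05$. The background is fitted with five parameters
in a sliding window of 19 bins, or $W\simeq0.38$. We model this by
$h\propto\theta(|k|-k_0)$ with $k_0\simeq5/W$, and set $wk_0=0.7$. Every
average then follows from
\begin{equation}
G(p)\equiv\langle e^{-pwk}\rangle
=e^{p^2/4}\,\frac{{\rm erfc}(0.7+p/2)}{{\rm erfc}(0.7)},
\end{equation}
since $E^2=G(\gamma/w)$ and $D_n=(-w)^{-n}G^{(n)}(\gamma/2w)$. For
$\gamma=0.03$ we find $E=0.731$ and $E'=0.660$. For $\gamma=0.10$ we find
$E=0.370$ and $E'=0.329$. The masses needed in Eq.~(\ref{obs}) run from
about 700 to 750~GeV.

\begin{table}[tb]
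\caption{Estimated 95\% confidence-level reach in
$|\lambda''_{312}\sin\theta_{\tilde t}|$ at $m=750$~GeV, from
Eq.~(\ref{sol}) with $\lambda_0^2\propto L^{-1/2}$. The columns refer to
the peak alone ($\eta=E$, $\xi=0$), a conventional limit at a displaced
mass ($\eta=E'$), and a fit to the full shape ($\eta=E$). The luminosity
gain ${\cal G}$ is that of the full fit.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\Gamma/m$ & $L$ (fb$^{-1}$) & Peak & Displaced & Full & ${\cal G}$\\
\hline
0.03 & 29.3 & 0.30 & 0.26  & 0.25  & 3.6\\
0.03 & 132  & 0.24 & 0.19  & 0.18  & 10\\
0.03 & 3000 & 0.17 & 0.090 & 0.086 & 200\\
0.10 & 29.3 & 0.47 & 0.39  & 0.37  & 7.3\\
0.10 & 132  & 0.39 & 0.28  & 0.26  & 26\\
0.10 & 3000 & 0.27 & 0.13  & 0.12  & 560
\end{tabular}
\end{ruledtabular}
\end{table}

The results are listed in Table~\ref{tab}. The rows for 132~fb$^{-1}$
correspond in size to the full run~2 trigger-level sample~\cite{tla2}. They
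are scaled from the earlier search and do not use the newer observed
limits. At this luminosity the interference lowers the reach by a factor of
1.3--1.5, which the peak alone would achieve only with 1.4--3.5~ab$^{-1}$.
At 3~ab$^{-1}$ the factor is about 2, provided that the search remains
statistically limited. A conventional limit read at the displaced mass
comes within about 6\% of the full fit. The same formulas apply to
$\lambda''_{313}$ and $\lambda''_{323}$, where the gain at a given $L$ is
smaller because $\lambda_0$ is larger.

The entries in the table are estimates, not experimental exclusions. They
inherit the approximate parton luminosity, the assumed efficiency, and the
model of the background fit. A 20\% error in $\kappa$ or in $\lambda_0^2$
changes the reach by at most about 10\%. Searches for a specific
$R_p$-conserving decay~\cite{bhs,monteux,monotop,yang} can reach smaller
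couplings when that decay occurs, and we do not improve on them in those
cases. The improvement is in the bound that requires no choice of decay
chain.

In summary, dijet data constrain the inclusive single-top-squark cross
section however small the dijet branching fraction may be. Under
assumptions (i)--(iii), the leading-order sensitivity follows from the
replacement $B\to\sqrt{B^2+\kappa^2}$, and Eq.~(\ref{obs}) extracts most of
it from limits that are already published. If a signal appears, the line
will measure $\sigma$ and the peak will measure $\sigma B$. For a given
flavor channel, Eq.~(\ref{sig}) then determines both the coupling
$\lambda_{ij}$ and the total width, even if the width is too small to
resolve and the dominant decays are never seen.

\end{document}
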